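\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{condition}{Condition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\J}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

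\begin{document}

\title{Prime orbit theorems for transcendental functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the repelling cycles of hyperbolic transcendental entire and meromorphic functions by the size of their multipliers. The number of cycles that visit a given open piece of the Julia set and have multiplier at most $T$ in modulus is $\Li(T^h)+O(T^{h-\ep})$, where $h$ is the hyperbolic dimension, provided that the pressure of periodic points is finite at some exponent below $h$. This condition is also necessary. It holds for all hyperbolic exponential, sine, tangent and elliptic functions. The arguments of the multipliers are equidistributed, again with a power saving, unless all the multipliers are real. This extends the theorem of Oh and Winter from rational maps to maps of infinite degree.
\end{abstract}

\maketitle

Counting periodic orbits is one of the classical uses of thermodynamic formalism; see the book of Parry and Pollicott \cite{PP90}. Power saving error terms became available through the work of Dolgopyat \cite{Dol98} and of Pollicott and Sharp \cite{PS98}. In holomorphic dynamics, Naud \cite{Nau05} treated real quadratic polynomials with Cantor Julia sets. Oh and Winter \cite{OW17} then showed that a hyperbolic rational map which is not conjugate to a monomial has
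$$
\Li(T^h)+O(T^{h-\ep}),\qquad \Li(x)=\int_2^x\frac{dt}{\log t},
$$
repelling cycles with multiplier at most $T$ in modulus, $h$ being the dimension of the Julia set. They also proved that the arguments of the multipliers are equidistributed unless the Julia set lies in a circle. Expanding Thurston maps have been treated by Li and Zheng \cite{LZ18}. For infinite conformal iterated function systems, Pollicott and Urba\'nski \cite{PU21} obtained leading order asymptotics.

Transcendental functions have a well developed thermodynamic formalism too, see \cite{Bar95,UZ03,MU08,MU10}, but the prime orbit problem has remained open for them. As far as we know, not even the leading term was known for any transcendental entire function. Here we solve the problem for hyperbolic functions. Theorem~\ref{main} gives a necessary and sufficient condition for the above formula to hold in every open set that meets the Julia set. The exponent is now the hyperbolic dimension, which may be smaller than the dimension of the Julia set. Corollary~\ref{classical} shows that the condition is automatic in the classical families, such as $\lambda e^z$.

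Several things go wrong in infinite degree. Already the cycles of period two form an infinite set, the Julia set is unbounded, and there is no finite Markov partition. Moreover, we have no doubling property for the conformal measure, and the usual form of Dolgopyat's argument depends on one.

We first replace the function by its first return system on a nice set in the sense of Rivera-Letelier \cite{Riv07} and Dobbs \cite{Dob11}. The main point is that the cycles which rarely visit this set, including those that stay near infinity, have a smaller exponent (Proposition~\ref{gap}). The resulting system has a countable alphabet, and we need a bound of Dolgopyat type for it (Theorem~\ref{dolg}). Following Algom, Rodriguez Hertz and Wang \cite{ARW23,ARW24}, who deal with finite alphabets (see also Baker and Sahlsten \cite{BS23}), we freeze part of each word and average over the rest. In our situation the frozen pieces have unbounded size. We handle this by matching pairs of free positions whose distance fits the frequency, and by a supermartingale estimate that replaces doubling. A probabilistic substitute for doubling appears, for Anosov flows, in the work of Tsujii and Zhang \cite{TZ23}.

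The counting is done in Section~\ref{sec:count}. The Appendix checks our condition for the classical families by means of Nevanlinna theory.

\section{Hyperbolic transcendental functions}

Throughout, $f:\C\to\hat\C$ is a transcendental meromorphic function, possibly entire, and $\J$ is its Julia set in $\C$. We write $\D(z,r)$ for Euclidean disks and $\D_R=\D(0,R)$. The notation $a\preceq b$ means that $a\le Cb$ with a constant independent of the variables involved, and $a\asymp b$ means $a\preceq b\preceq a$.

\begin{dfn}
The function $f$ is \emph{hyperbolic} if the forward orbits of its finite critical and asymptotic values lie in a compact subset of the Fatou set.
\end{dfn}

We assume from now on that $f$ is hyperbolic. The following facts can be found in \cite{Ber93}. The set $\J$ is perfect, repelling periodic points are dense in it, and infinitely many of them have period two. Since $\J$ contains no asymptotic value, the backward orbit of each of its points is dense in $\J$.

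Put $|g'(z)|_*=|g'(z)|(1+|z|)/(1+|g(z)|)$. Rippon and Stallard \cite{RS99} proved that there are $c>0$ and $\gamma>1$ with
\begin{equation}\label{exp}
|(f^n)'(z)|_*\ge c\gamma^n\quad\text{whenever } z\in\J \text{ and } f^n(z)\in\C .
\end{equation}
In particular a cycle of period $n$ in $\J$ has multiplier of modulus at least $\gamma^n$. We also need that
\begin{equation}\label{EL}
|f'(z)|_*\to\infty\quad\text{uniformly as } f(z)\to\infty .
\end{equation}
For large $z$ this follows from the estimate $|zf'(z)|\succeq|f(z)|\log|f(z)|$, valid when $f(z)$ is large \cite{EL92,RS99}. For bounded $z$ it holds because $f'/f$ tends to infinity at every pole.

The \emph{hyperbolic dimension} $h>0$ of $f$ is the supremum of the Hausdorff dimensions of the compact forward invariant subsets of $\J$; these sets are expanding by \eqref{exp}. It equals the dimension of the radial Julia set \cite{Rem09}. For entire $f$ we have $h>1$, by a theorem of Bara\'nski, Karpi\'nska and Zdunik \cite{BKZ09}. Set
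$$
Z_n(t)=\sum_{z\in\J,\ f^n(z)=z}|(f^n)'(z)|^{-t}.
$$

\begin{condition}[Strong regularity]\label{C1}
There are $t_0\in(0,h)$ and $C<\infty$ such that $Z_n(t_0)\le C^n$ for all $n\ge1$.
\end{condition}

The name is borrowed from the theory of iterated function systems \cite{MU03}. Irregular behaviour of the pressure does occur among hyperbolic entire functions \cite{MZ19}.

For an open set $V\subset\C$ and an arc $I\subset\R/2\pi\Z$, let $\pi_V(T,I)$ be the number of repelling cycles that meet $V$ and whose multiplier $\lambda$ satisfies $|\lambda|\le T$ and $\arg\lambda\in I$. We omit $I$ if it is the whole circle. Thus $\pi_\C(T)$ counts all repelling cycles with $|\lambda|\le T$.

\begin{thm}\label{main}
For a hyperbolic transcendental meromorphic function $f$ the following are equivalent.
\begin{enumerate}
\item Condition~\ref{C1} holds.
\item For every open set $V\subset\C$ that meets $\J$ there is $\ep>0$ such that
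$$\pi_V(T)=\Li(T^h)+O(T^{h-\ep})\quad\text{as } T\to\infty .$$
\end{enumerate}
Suppose that they hold, and that $h>1$ or that some repelling multiplier is not real. Then for every such $V$ there is $\ep>0$ such that, uniformly in $I$,
\begin{equation}\label{hol}
\pi_V(T,I)=\frac{|I|}{2\pi}\Li(T^h)+O(T^{h-\ep}).
\end{equation}
\end{thm}

The theorem makes no assumption on the growth of $f$. For functions of finite order, Condition~\ref{C1} can be checked with the help of the following condition of Mayer and Urba\'nski \cite{MU08}.

\begin{condition}[Growth of the derivative]\label{C2}
The order $\rho$ of $f$ is finite, and there are $\alpha_1\in\R$ and $\alpha_2>0$ with $\alpha=\alpha_1+\alpha_2>0$ such that
$$|f'(z)|\succeq(1+|z|)^{\alpha_1}(1+|f(z)|)^{\alpha_2},\qquad z\in\J\setminus f^{-1}(\infty).$$
\end{condition}

\begin{prop}\label{nev}
If Condition~\ref{C2} holds and $h>\rho/\alpha$, then Condition~\ref{C1} holds.
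\end{prop}

\begin{cor}\label{classical}
Assertion \textup{(2)} of Theorem~\ref{main} holds for every hyperbolic function of the following kinds.
\begin{enumerate}
\item Entire functions satisfying Condition~\ref{C2} with $\alpha\ge\rho$. These include the hyperbolic functions $\lambda e^z$, $ae^z+be^{-z}+c$ with $ab\ne0$, and $Pe^Q$ with polynomials $P\not\equiv0$ and $Q\not\equiv\mathrm{const}$.
\item Elliptic functions.
\item The functions $\lambda\tan z$.
\end{enumerate}
In the first two cases \eqref{hol} holds as well.
\end{cor}

Both statements are proved in the Appendix.

\begin{rem}
Rational maps have the monomials as exceptions to the prime orbit theorem. There are no such exceptions here, see Lemma~\ref{nonlin}. The exception to \eqref{hol} does occur: the Julia set of $\lambda\tan z$ with $\lambda$ real lies in $\R$.
\end{rem}

\section{First return systems}

Let $\Phi=\{\ph_e\}_{e\in E}$ be a countable family of univalent maps $\D_2\to\D_{1/2}$. For a word $w=w_1\dots w_n$ put $\ph_w=\ph_{w_n}\circ\dots\circ\ph_{w_1}$, so that the first letter acts first. Let $\|\ph_w'\|$ be the maximum of $|\ph_w'|$ on $\overline\D_1$. By Cauchy's inequality, $\|\ph_w'\|\le2^{-|w|}$. Let $z_w$ be the fixed point of $\ph_w$, let $\mu_w=\ph_w'(z_w)$, and let $\Lambda$ be the closure of the set of all $z_w$. Each $\ph_e$ maps $\Lambda$ into itself. The pressure is
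$$P(t)=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\|\ph_w'\|^t .$$
Where it is finite, it is convex and strictly decreasing.

\begin{dfn}\label{adm}
The family $\Phi$ is an \emph{admissible system of dimension $h$} if
\begin{enumerate}
\item one of its maps is linear, $\ph_0(z)=\mu z$, but they do not all fix $0$ and they are not all affine;
\item $P(t_1)<\infty$ for some $t_1\in(0,h)$, and $P(h)=0$.
\end{enumerate}
It is \emph{flat} if $\Lambda$ lies in a line.
\end{dfn}

By (1), the set $\Lambda$ accumulates at $0$. In the flat case we rotate so that $\Lambda\subset\R$. Then all $\ph_e$ are real on the real axis, by the identity theorem. Let $N_\Phi(T,I)$ be the number of primitive words $w$, up to cyclic permutation, with $|1/\mu_w|\le T$ and $\arg(1/\mu_w)\in I$. This section is devoted to the following reduction.

\begin{thm}\label{reduction}
Suppose that $f$ satisfies Condition~\ref{C1} and that the open set $V$ meets $\J$. Then there are an admissible system $\Phi$ of dimension $h$ and $t_1<h$ such that, uniformly in $I$,
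$$\pi_V(T,I)=N_\Phi(T,I)+O(T^{t_1}).$$
If $\Phi$ is flat, then $h\le1$ and all repelling multipliers of $f$ are real.
\end{thm}

\subsection{Nice sets}\label{sec:nice}
Condition~\ref{C1} is not used in this subsection. By a \emph{branch of order $n$} we mean a holomorphic inverse branch of $f^n$, $n\ge1$. If $\epsilon_0>0$ is small, then all branches are defined on $\D(x,2\epsilon_0(1+|x|))$ for every $x\in\J$. Let $\Delta(x)=\D(x,\epsilon_0(1+|x|))$. After decreasing $\epsilon_0$, Koebe's theorem and \eqref{exp} give, for every branch $\psi$ of order $n$ and all $y,y'\in\Delta(x)$,
\begin{equation}\label{koebe}
\begin{gathered}
|\psi'(y)|\le2|\psi'(y')|,\qquad 1+|\psi(y)|\le2(1+|\psi(y')|),\\
|\psi'(y)|\le C_*\gamma^{-n}(1+|\psi(y')|).
\end{gathered}
\end{equation}
As backward orbits are dense, every open set meeting $\J$ contains the image of $\Delta(x)$ under some branch.

Fix a point $p\in V\cap\J$ that is neither periodic nor a prepole. Write $\Delta=\Delta(p)$ and $B_r=\D(p,r)$. The next construction is that of \cite{Riv07,Dob11}.

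\begin{lem}\label{nice}
For every small $r>0$ there is a domain $U$ with $B_r\subset U\subset B_{2r}$ and the following properties.
\begin{enumerate}
\item If $\psi$ is a branch on $\Delta$ and $\psi(U)$ meets $U$, then $\psi(U)\subset U$ and $|\psi'|\le1/100$ on $\Delta$.
\item No point of $\partial U$ is mapped into $U$ by an iterate of $f$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\psi(B_{2r})$ meets $B_{2r}$, then the order of $\psi$ is large when $r$ is small, by the choice of $p$. Hence $|\psi'|\le1/100$ by \eqref{koebe}. Let $U$ be the component of $\bigcup_{n\ge0}f^{-n}(B_r)$ that contains $B_r$. This union is open and backward invariant, so (1) and (2) follow once we know that $U\subset B_{2r}$.

We show by induction on $n$ that a connected finite union of pullbacks of $B_r$ of order at most $n$, one of which is $B_r$ itself, lies in $B_{2r}$. A point of the union outside $B_r$ lies in a connected subunion $W$ of pullbacks of positive order such that $W$ meets $B_r$. Let $k\ge1$ be the least order occurring in $W$. By induction $f^k(W)\subset B_{2r}$. So $W\subset\psi(B_{2r})$ for a branch $\psi$ of order $k$. This set meets $B_r$ and has diameter at most $4r/100$, hence lies in $B_{2r}$.
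\end{proof}

We take $r<1/2$ so small that $B_{2r}\subset V$ and $B_{40r}\subset\Delta$. Let $\fS$ be the semigroup of all branches $\omega$ on $\Delta$ with $\omega(U)\subset U$. They map $\Delta$ into itself. If $\omega\in\fS$ has order $n$ and $0<k<n$, then $f^k(\omega(U))$ is contained in $U$ or disjoint from it. Cutting at the times $k$ of the first kind shows that $\fS$ is freely generated by the first return branches $\psi_e$, $e\in E$. The sets $\psi_e(U)$ are pairwise disjoint.

Each $\omega\in\fS$ has a unique fixed point $z_\omega\in\overline U\cap\J$, and we put $\mu_\omega=\omega'(z_\omega)$. The point $z_\omega$ and the order determine $\omega$. Two elements with the same fixed point commute, so distinct generators have distinct fixed points. Every periodic point in $U$ is some $z_\omega$, so there are at least two generators.

If $z_\omega\in U$, then the fixed points of the cyclic permutations of $\omega$ are the points of its cycle that lie in $U$. Moreover $\omega$ is primitive exactly when its order is the period of $z_\omega$. Hence the cycles that meet $U$ correspond bijectively to the cyclic classes of primitive $\omega$ with $z_\omega\in U$, and their multipliers are the numbers $1/\mu_\omega$. If $z_\omega\notin U$, then the cycle of $z_\omega$ avoids $U$, by Lemma~\ref{nice}~(2).

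Let $Z_n^*(t)$ be the part of $Z_n(t)$ coming from those $z$ for which $f^k(z)\in U$ for at most one $k\in\{0,\dots,n-1\}$. The fixed point of a generator of order $n$ is of this type. Therefore
\begin{equation}\label{gen}
\sum_{e\in E}|\mu_{\psi_e}|^t\le\sum_nZ_n^*(t)\quad\text{and}\quad \sum_{\omega\in\fS}|\mu_\omega|^t\le\sum_nZ_n(t).
\end{equation}

\subsection{Cycles with few returns}
Assume now Condition~\ref{C1} and define
$$\delta=\inf\Big\{t>0:\ \sum_nZ_n(t)<\infty\Big\}.$$
It is finite, because $Z_n(t)\le\gamma^{-n(t-t_0)}C^n$ for $t>t_0$.

\begin{prop}\label{gap}
We have $h\le\delta$, and $\sum_nZ_n^*(t_1)<\infty$ for some $t_1\in(t_0,\delta)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{nice} a second time, with $r/4$ in place of $r$. This gives a domain $U'\subset B_{r/2}$ and a semigroup $\fS'$ with generators $\omega_e$. For $t>\delta$, the second inequality in \eqref{gen}, applied to $\fS'$, shows that $\sum_k(\sum_e\inf_\Delta|\omega_e'|^t)^k<\infty$. So the inner sum is less than $1$. Letting $t\downarrow\delta$ and using \eqref{koebe}, we get
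\begin{equation}\label{atdelta}
\sum_e\sup_\Delta|\omega_e'|^\delta<\infty .
\end{equation}

Let $R\ge|p|+1$. Cover $K=\J\cap\overline\D_R$ by finitely many disks $V_i=\D(x_i,\epsilon_1)$ with $x_i\in K$, where $3\epsilon_1\le\epsilon_0$ and $2\epsilon_1C_*(2+|p|)<r/2$. A \emph{link} is a triple $(i,j,\psi)$, where $\psi$ is a branch on $\Delta(x_i)$ of order at least $M_0$ such that $\psi(V_i)$ meets $V_j$. By \eqref{koebe} we can fix $M_0$ so that $\|\psi'\|:=\sup_{V_i}|\psi'|\le1/2$ for all links. Then $\psi(V_i)\subset\Delta(x_j)$.

Choose branches $\beta_i:\Delta\to V_i$ and $\chi_j:\Delta(x_j)\to U'$. For a link put $\hat\psi=\chi_j\circ\psi\circ\beta_i\in\fS'$. For fixed $i,j$ the map $\psi\mapsto\hat\psi$ is injective, and $|\mu_{\hat\psi}|\asymp\|\psi'\|$. So the sum of $\|\psi'\|^t$ over all links converges for $t>\delta$. A forward invariant subset of $K$ is covered, for each $m\ge M_0$, by the sets $\psi(V_i)$ belonging to links of order $m$. Its dimension is thus at most $\delta$. As $R$ is arbitrary, $h\le\delta$. In particular $t_0<\delta$.

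Call a link of order $m$ \emph{free} if there is $y\in V_i$ with $f^k(\psi(y))\notin U$ for $0<k<m$. For these $k$ the set $f^k(\psi(V_i))$ misses $B_{r/2}$. Otherwise, by \eqref{koebe} and the choice of $\epsilon_1$, it would have diameter less than $r/2$ and would lie in $B_r\subset U$. Consequently $\hat\psi$ is a product of a bounded number of generators of $\fS'$. By \eqref{atdelta}, the sum of $\|\psi'\|^\delta$ over the free links is finite. Fix $M\ge M_0$ such that
\begin{equation}\label{tail}
\sum_{\text{free links of order}\,\ge M}\|\psi'\|^\delta\le\frac12 .
\end{equation}

We now estimate $Z_n^*(\delta)$. Suppose first that more than half of the points $z,\dots,f^{n-1}(z)$ lie outside $K$. By \eqref{exp} and \eqref{EL}, $|(f^n)'(z)|\ge A_R^n$, where $A_R\to\infty$ as $R\to\infty$. Such points contribute at most $A_R^{-n(\delta-t_0)}Z_n(t_0)$. We fix $R$ so that this is at most $2^{-n}$.

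Suppose next that at least half of these points lie in $K$, and that $n\ge2M$. At the cost of a factor $n$ we may start the orbit so that $z\in K$ and $f^k(z)\notin U$ for $0<k<n$. Cut the orbit at every $M$th visit to $K$, joining an incomplete last piece to the previous one. We obtain $k\ge\lfloor n/2M\rfloor$ pieces, each of length at least $M$ and with both ends in $K$. After assigning a disk $V_i$ to each cutting point, they define free links $\psi_1,\dots,\psi_k$, and
$$|(f^n)'(z)|^{-\delta}\le\prod_{l=1}^k\|\psi_l'\|^\delta .$$
Since links are contractions, this sequence of links determines $z$. By \eqref{tail} the contribution of these points is at most $n\sum_{k\ge\lfloor n/2M\rfloor}2^{-k}$.

For $n<2M$ we use $Z_n^*(\delta)\le Z_n(t_0)<\infty$. Altogether $Z_n^*(\delta)\preceq\vartheta^n$ for some $\vartheta<1$. If $t_1=\theta t_0+(1-\theta)\delta$, then H\"older's inequality gives $Z_n^*(t_1)\preceq(C^\theta\vartheta^{1-\theta})^n$. This is summable when $\theta>0$ is small.
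\end{proof}

\subsection{Non-linearity}
Choose a generator $\psi_0$. Its Koenigs function $\zeta$, normalized to have derivative $1$ at the fixed point, is univalent on $\Delta$. By Koebe's theorem it is $1.1$--bi-Lipschitz on $B_{40r}$, provided that $r$ was chosen small enough. Every generator maps $B_{40r}$ into $B_{3r}$. Hence, in the coordinate $\zeta/(12r)$, the generators become univalent maps $\ph_e:\D_2\to\D_{1/2}$, and $\ph_0$ is linear. This is our system $\Phi$. We write $\psi_w\in\fS$ for the branch corresponding to $\ph_w$, and $n(w)$ for its order.

The next two lemmas use Poincar\'e functions and shadowing in a way familiar from the rigidity theory of rational maps, see for instance \cite{EvS11}.

\begin{lem}\label{shadow}
For every cycle in $\J$ of period $m$ and multiplier $\lambda$ there are $m_0$ and words $w^{(k)}$ with $n(w^{(k)})=km+m_0$ such that $\mu_{w^{(k)}}/\mu_{w^{(k+1)}}\to\lambda$.
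\end{lem}

\begin{proof}
Let $x$ be a point of the cycle and $\psi$ the branch of order $m$ that fixes it. On a small disk $W$ about $x$ we have $\psi(W)\subset W$, and $\lambda^k(\psi^k)'$ converges uniformly to the derivative of the Koenigs function, which has no zeros. Take branches $\beta:\Delta\to W$ and $\chi:\Delta(x)\to U$. The maps $\chi\circ\psi^k\circ\beta$ belong to $\fS$ and their fixed points converge to $\chi(x)$. So their derivatives at the fixed points, multiplied by $\lambda^k$, have a finite non-zero limit.
\end{proof}

\begin{lem}\label{nonlin}
The maps $\ph_e$ are not all affine.
\end{lem}

\begin{proof}
Suppose that they are. Let $g:\D_2\to\C$ be the inverse of our coordinate, so that $f^{n(w)}\circ g\circ\ph_w=g$. Each iterate of $f$ is holomorphic off a closed countable set. Taking $w=0^k$, we can therefore extend $g$ holomorphically to the complement of a closed countable set. Such complements are connected. Hence
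\begin{equation}\label{poinc}
f^{n(w)}\circ g=g\circ\ph_w^{-1},
\end{equation}
where this and the following identities hold off closed countable sets.

Let $\cG$ be the group of affine maps $T$ with $g\circ T=g$. By \eqref{poinc}, $\ph_e^{-1}\cG\ph_e\subset\cG$. Suppose that $|T'|\neq1$ for some $T\in\cG$. The $\ph_e$ have no common fixed point, so some conjugate $\ph_e^{-1}T\ph_e$ has a different fixed point from $T$. Its commutator with $T$ is a non-trivial translation. Conjugating by powers of $T$, we find arbitrarily small non-trivial translations in $\cG$. This is impossible, since $g$ is injective on $\D_2$. So $\cG$ consists of isometries.

If $n(w)=n(v)$, then $\ph_w^{-1}\ph_v\in\cG$ by \eqref{poinc}, and thus $|\mu_w|=|\mu_v|$. Applying this to suitable powers of any two words, we see that $|\mu_w|=\sigma^{-n(w)}$ for a constant $\sigma$. By Lemma~\ref{shadow}, every cycle of period two in $\J$ has multiplier of modulus $\sigma^2$. There are infinitely many such cycles, and this contradicts $Z_2(t_0)<\infty$.
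\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduction}]
Let $t_1$ be given by Proposition~\ref{gap}. We have $\|\ph_w'\|\asymp|\mu_w|$. So \eqref{gen} gives $P(t_1)<\infty$, and $P(t)\le0$ for $t>\delta$.

Let $t_1<t<\delta$. Then $\sum_nZ_n(t)=\infty$, whereas the cycles that avoid $U$ contribute a finite amount. Each word $w$ accounts for at most $n(w)\preceq\log|1/\mu_w|$ of the other terms. Hence $\sum_w|\mu_w|^{t'}=\infty$, and so $P(t')\ge0$, for all $t'<t$. By continuity, $P(\delta)=0$.

To see that $\delta\le h$, let $t<\delta$, so that $P(t)>0$. Take $\omega\in\fS$ with $\omega(\overline U)\subset U$, for example a high power of an element whose fixed point lies in $U$. There is a finite set of words $w$ of equal length with $\sum_w\inf_\Delta|(\psi_w\circ\omega)'|^t>1$. The maps $\psi_w\circ\omega$ send $\overline U$ onto disjoint compact subsets of $U$. By Bowen's formula their limit set has dimension at least $t$. Its forward orbit is a compact invariant subset of $\J$. Thus $h\ge t$, and so $h=\delta$. Together with Lemma~\ref{nonlin}, this shows that $\Phi$ is admissible of dimension $h$.

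By Proposition~\ref{gap}, there are $O(T^{t_1})$ pairs $(z,n)$ such that $z\in\J$, $f^n(z)=z$, $|(f^n)'(z)|\le T$ and the cycle of $z$ avoids $U$. This bounds both the number of cycles that meet $V$ but not $U$, and the number of words that do not correspond to a cycle meeting $U$. The counting formula follows.

If $\Phi$ is flat, then the above limit sets lie on an analytic arc, so $h\le1$. In this case all $\mu_w$ are real, and so are all repelling multipliers, by Lemma~\ref{shadow}.
\end{proof}

\section{Cancellation for twisted transfer operators}

In this section $\Phi$ is any admissible system of dimension $h$. Put
$$
Y=\overline\D_1,\ \ \Xi=\Z+i\R\quad\text{if $\Phi$ is not flat};\qquad Y=[-1,1],\ \ \Xi=i\R\quad\text{if $\Phi$ is flat}.
$$
The twist $\ell$ below is an integer, and $\ell=0$ in the flat case. For $\Re s\ge t_1$ let $\chi_{s,\ell}(z)=|z|^s(z/|z|)^\ell$ and
$$\cL_{s,\ell}\,g(x)=\sum_{e\in E}\chi_{s,\ell}(\ph_e'(x))\,g(\ph_e(x)).$$
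These operators act on the space $\Lip(Y)$ with norm $\|g\|_{\Lip}=\|g\|_\infty+\Lip(g)$, and are holomorphic in $s$ for $\Re s>t_1$. With $\xi=\ell+ib$ we have $\chi_{h+ib,\ell}(z)=|z|^he^{i\Im(\xi\log z)}$. Our aim is the following estimate.

\begin{thm}\label{dolg}
For every $\xi_0>0$ there are $A,C>0$ and $\vartheta<1$ such that
$$\|\cL_{h+ib,\ell}^ng\|_\infty\le C(1+|\xi|)^A\vartheta^n\|g\|_{\Lip}$$
for all $n\ge0$, all $g\in\Lip(Y)$ and all $\xi=\ell+ib\in\Xi$ with $|\xi|\ge\xi_0$.
\end{thm}

Write $\cN\ph=\ph''/\ph'$. By Koebe's theorem there is $C_0\ge1$ with
\begin{equation}\label{dist}
|\cN\ph_w|\le C_0\quad\text{and}\quad|(\cN\ph_w)'|\le C_0\quad\text{on }\overline\D_1\text{, for all } w.
\end{equation}
By sub- and supermultiplicativity, $\sum_{|w|=n}\|\ph_w'\|^t\asymp e^{nP(t)}$. It also follows that, for bounded $\Re s$,
\begin{equation}\label{LY}
\Lip(\cL_{s,\ell}^ng)\preceq e^{nP(\Re s)}\big((|s|+|\ell|)\|g\|_\infty+2^{-n}\Lip(g)\big).
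\end{equation}
We recall the Perron--Frobenius theorem in this setting.

\begin{lem}\label{rpf}
The operator $\cL_{h,0}$ fixes a strictly positive function $\varrho\in\Lip(Y)$. The eigenvalue $1$ is simple, and the rest of the spectrum lies in a disk of radius less than $1$.
\end{lem}

\begin{proof}
The functions $\cL_{h,0}^n1$ are comparable to $1$ and uniformly Lipschitz. A limit of their Ces\`aro means gives $\varrho$. By \eqref{LY} and the theorem of Ionescu Tulcea and Marinescu \cite{ITM50}, the operator is quasi-compact and its peripheral eigenvalues are semisimple. Let $\cL_{h,0}(\varrho u)=\sigma\varrho u$ with $|\sigma|=1$ and $u\not\equiv0$, and let $|u|$ be maximal at $x$. Then $\sigma^nu(x)$ is a convex combination, with positive weights, of the numbers $u(\ph_w(x))$, $|w|=n$. Hence $\sigma^nu(x)=u(\ph_0^n(x))\to u(0)$. So $\sigma=1$ and $u(0)\ne0$, which also gives simplicity.
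\end{proof}

\subsection{Switches}
We single out a few words of a common length $N$. Two of them will detect the non-linearity of $\Phi$, and three will move points in enough directions.

Let $\ph_1$ be a map of the system that is not affine. The function $\cN\ph_1$ has finitely many zeros in $Y$, and $\Lambda$ is infinite. So there is a word $u$ such that $\cN\ph_1$ has no zero on $\ph_u(Y)$. Set
$$a^+=u\,1\,0^{N-|u|-1},\qquad a^-=u\,0^{N-|u|}.$$
Then $\cN\ph_{a^+}-\cN\ph_{a^-}=(\cN\ph_1\circ\ph_u)\,\ph_u'$. The minimum $c_0\in(0,C_0]$ of the modulus of this function on $Y$ does not depend on $N$. If $4C_02^{-N}\le c_0$, then the chain rule and \eqref{dist} give, for every $G=\ph_w$,
\begin{equation}\label{uni}
|\cN(G\circ\ph_{a^+})-\cN(G\circ\ph_{a^-})|\ge c_0/2\quad\text{on } Y .
\end{equation}
Here and below $w$ may be the empty word.

The \emph{size} of a triple $(x_1,x_2,x_3)$ is $d=\max_l|x_l-x_1|$. We call the triple \emph{$\kappa$--spread} if $d>0$ and
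$$\max_l|\Im(m(x_l-x_1))|\ge\kappa|m|d$$
for all $m\in\C$, or for all $m\in i\R$ if $\Phi$ is flat. Choose three distinct fixed points $y_1,y_2,y_3$ of words, not collinear unless $\Phi$ is flat. There are $\kappa\in(0,1]$ and $\epsilon_2>0$ such that all triples within distance $\epsilon_2$ of $(y_1,y_2,y_3)$ are $\kappa$--spread and have size comparable to $1$. In the flat case only real triples are considered. By \eqref{dist},
$$H(\mu^My)=H(0)+H'(0)\mu^M\big(y+O(|\mu|^M)\big)$$
uniformly in $H=\ph_w$ and $y\in Y$. Fix $M$ so that the error term is at most $\epsilon_2/2$. For large $N$ there are words $w^l$ of length $N-M$ with $\ph_{w^l}(Y)\subset\D(y_l,\epsilon_2/2)$. Put $b^l=w^l0^M$. We obtain, with constants independent of $N$:
\begin{equation}\label{spread}
\begin{gathered}
\text{if $H=\ph_w$ and $x_l\in H(\ph_{b^l}(Y))$ for $l=1,2,3$,}\\
\text{then $(x_1,x_2,x_3)$ is $\kappa$--spread and has size $d\asymp|H'(0)|$.}
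\end{gathered}
\end{equation}

Given $\xi_0$, put $C_1=C_0+3hC_0/\xi_0$ and $B=4C_1+1/\xi_0$. Fix $N\ge2$ so large that the above holds and
\begin{equation}\label{N}
8B2^{-N}\le\kappa c_0/16 .
\end{equation}
Words of length $N$ will be called \emph{blocks}. The elements of $\cA=\{a^+,a^-,b^1,b^2,b^3\}$ are the \emph{switches}.

A word made of $n$ blocks can be written uniquely in such a way that
$$\ph_w=G_k\circ\ph_{a_k}\circ\dots\circ G_1\circ\ph_{a_1}\circ G_0 ,$$
where $a_j\in\cA$ and each $G_j$ comes from a \emph{run}, possibly empty, of blocks that are not switches. The sequence of the runs is the \emph{skeleton} of $w$. The words with a given skeleton are parametrized by $(a_1,\dots,a_k)\in\cA^k$.

\subsection{Majorants}\label{sec:maj}
Fix a skeleton, a frequency $\xi\in\Xi$ with $|\xi|\ge\xi_0$, and a function $g\not\equiv0$. Write $F_{j,a}=G_j\circ\ph_a$ and $\Theta_{j,a}=\Im(\xi\log F_{j,a}')$. Starting from $W_{k+1}=1$, $v_{k+1}=g$ and $S_{k+1}=\|g\|_{\Lip}^2$, define functions on $Y$ for $j=k,\dots,1$ by
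\begin{align*}
W_j&=\sum_{a\in\cA}|F_{j,a}'|^h\,W_{j+1}\circ F_{j,a},&
p_{j,a}&=|F_{j,a}'|^h\,\frac{W_{j+1}\circ F_{j,a}}{W_j},\\
v_j&=\sum_{a\in\cA}p_{j,a}\,e^{i\Theta_{j,a}}\,v_{j+1}\circ F_{j,a},&
\tilde S_j&=\sum_{a\in\cA}p_{j,a}\,S_{j+1}\circ F_{j,a},\\
S_j&=\tfrac12\big(\tilde S_j+|v_j|^2\big),&
\Gamma_j&=1-|v_j|^2/\tilde S_j .
\end{align*}

Given $x\in Y$, put $X_0=G_0(x)$ and $X_j=F_{j,a_j}(X_{j-1})$. We give $(a_1,\dots,a_k)$ the probability $\prod_jp_{j,a_j}(X_{j-1})$, which is proportional to $|\ph_w'(x)|^h$. By \eqref{dist}, changing one switch changes $|\ph_w'(x)|$ by a bounded factor. So there is $p_*\in(0,1)$, depending only on $\Phi$ and $\cA$, with two properties: $p_{j,a}\ge p_*$ on $Y$, and each value of $a_j$ has conditional probability at least $p_*$ given any of the other switches.

Let $\lip v(y)$ denote the pointwise Lipschitz constant of $v$ at $y$.

\begin{lem}\label{cone}
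For all $j$ we have $|v_j|^2\le S_j$, $\lip v_j\le B|\xi|\sqrt{S_j}$ and $\lip S_j\le2B|\xi|S_j$. Moreover $0\le\Gamma_j\le1$.
\end{lem}

\begin{proof}
The three inequalities hold for $j=k+1$, as $B|\xi|\ge1$. Assume them for $j+1$. By the Cauchy--Schwarz inequality $|v_j|^2\le\tilde S_j$, so $|v_j|^2\le S_j\le\tilde S_j\le2S_j$. By \eqref{dist}, $\log W_j$ is $hC_0$--Lipschitz. Hence both $p_{j,a}$ and $p_{j,a}e^{i\Theta_{j,a}}$ have pointwise Lipschitz constant at most $C_1|\xi|p_{j,a}$. Since $|F_{j,a}'|\le1/4$ and $C_1\le B/4$, we get
$$\lip v_j\le\tfrac12B|\xi|\,\tilde S_j^{1/2}\quad\text{and}\quad\lip\tilde S_j\le B|\xi|\tilde S_j .$$
Therefore $\lip v_j\le B|\xi|\sqrt{S_j}$ and $\lip S_j\le B|\xi|\tilde S_j\le2B|\xi|S_j$.
\end{proof}

We have $S_j=(1-\Gamma_j/2)\tilde S_j$. Unfolding the recursion and using $|v_1|^2\le S_1$, we find that the sums over the words with our skeleton satisfy
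\begin{equation}\label{unfold}
\frac{\big|\sum_w\chi_{h+ib,\ell}(\ph_w'(x))\,g(\ph_w(x))\big|}{\sum_w|\ph_w'(x)|^h}
\le\|g\|_{\Lip}\bigg(\EE\exp\Big(-\frac12\sum_{j=1}^k\Gamma_j(X_{j-1})\Big)\bigg)^{1/2}.
\end{equation}

The next lemma is our version of Dolgopyat's cancellation lemma \cite{Dol98}. Put $c_2=\min\{1/(2C_0),\ \xi_0\kappa c_0/(4C_0)\}$.

\begin{lem}\label{triple}
For every $c_1\in(0,c_2)$ there is $\eta>0$, independent of the skeleton and of $\xi,g,j$, with the following property. Every $\kappa$--spread triple in $Y$ of size $d$, where $c_1\le|\xi|d\le c_2$, contains a point at which $\Gamma_j\ge\eta$.
\end{lem}

\begin{proof}
We drop the index $j$ and write $v=v_{j+1}$, $S=S_{j+1}$, $\tilde v=v_j$ and $q_a=e^{i\Theta_a}v\circ F_a$. Let $\eta=p_*\sigma^2$, where $\sigma\le1/10$ and $12\sigma\le\kappa c_0c_1/16$. Suppose that $\Gamma<\eta$ at $x_1,x_2,x_3$. We have the identity
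$$\Gamma\tilde S=\sum_ap_a\big(S\circ F_a-|q_a|^2\big)+\sum_ap_a|q_a-\tilde v|^2,$$
in which all terms are non-negative. At each of the three points it follows that
$$|\tilde v|^2\ge(1-\sigma^2)\tilde S,\qquad|q_a-\tilde v|\le\sigma\tilde S^{1/2},\qquad S\circ F_a\le|q_a|^2+\sigma^2\tilde S .$$
Consequently, at these points,
\begin{equation}\label{aligned}
S\circ F_a\le2|q_a|^2\quad\text{and}\quad|q_{a^+}/q_{a^-}-1|\le3\sigma .
\end{equation}

Let $\epsilon=B2^{-N}|\xi|d$, which is at most $1/128$ by \eqref{N}. By Lemma~\ref{cone}, $S\circ F_a\le2S(F_a(x_1))$ on the segment $[x_1,x_l]$. The same lemma and \eqref{aligned} now give
$$\Big|\frac{v(F_a(x_l))}{v(F_a(x_1))}-1\Big|\le2\epsilon .$$
Put $\Psi=\log F_{a^+}'-\log F_{a^-}'$ and $D_l=\Im\big(\xi(\Psi(x_l)-\Psi(x_1))\big)$. We compare the arguments of $q_{a^+}/q_{a^-}$ at $x_l$ and at $x_1$, using $|\arg(1+z)|\le2|z|$ for $|z|\le1/2$. This shows that $D_l$ is within $12\sigma+8\epsilon$ of $2\pi\Z$. Since $|D_l|\le2C_0|\xi|d\le1$, we conclude from \eqref{N} and the choice of $\sigma$ that
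$$|D_l|\le12\sigma+8\epsilon\le\kappa c_0|\xi|d/8 .$$

On the other hand, $|\Psi'(x_1)|\ge c_0/2$ by \eqref{uni}, and $|\Psi''|\le2C_0$. In the flat case $\xi\Psi'(x_1)\in i\R$. As the triple is $\kappa$--spread and $d\le c_2/\xi_0$, Taylor's formula gives, for some $l$,
$$|D_l|\ge|\xi|d\,(\kappa c_0/2-C_0d)\ge\kappa c_0|\xi|d/4 .$$
This is a contradiction.
\end{proof}

\subsection{Matching of scales}
The \emph{cost} of a block $v$ is $c(v)=-\log\min_Y|\ph_v'|$. Let $c_*$ be the largest cost of a switch, and let $r_j$ be the total cost of the $j$th run. Given $Q$, a skeleton of a word of $n$ blocks is \emph{good} if
$$\sum_{j:\ r_j>Q}r_j\le n/8 .$$

\begin{lem}\label{good}
There are $Q\ge c_*$ and $\vartheta<1$ such that the sum of $|\ph_w'(x)|^h$ over the words of $n$ blocks whose skeleton is not good is $O(\vartheta^n)$, uniformly in $x\in Y$.
\end{lem}

\begin{proof}
Consider the Markov chain that starts at $x$ and moves from $y$ to $\ph_v(y)$ with probability $P_v(y)=|\ph_v'(y)|^h\varrho(\ph_v(y))/\varrho(y)$, where $v$ ranges over all blocks. The probability that it begins with $w$ is comparable to $|\ph_w'(x)|^h$. At each step a switch is chosen with probability bounded away from $0$, and $\sum_vP_v(y)e^{(h-t_1)c(v)}$ is bounded. By convexity of the exponential, for small $\beta>0$,
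$$q:=\sup_y\sum_{v\notin\cA}P_v(y)e^{2\beta c(v)}<1 .$$
Let $r_j$ now denote the cost of the $j$th run of the infinite path. Given the path up to the beginning of this run, $e^{2\beta r_j}$ has expectation at most $1/(1-q)$. So $\exp(\beta r_j1_{\{r_j>Q\}})$ has conditional expectation at most $1+e^{-\beta Q}/(1-q)$. The first $n$ blocks involve at most $n+1$ runs. By Markov's inequality, their skeleton fails to be good with probability at most
$$\big(1+e^{-\beta Q}/(1-q)\big)^{n+1}e^{-\beta n/8}.$$
It suffices to take $Q$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dolg}]
By \eqref{LY} it is enough to treat the powers $\cL_{h+ib,\ell}^{Nn}$. By Lemma~\ref{good} and \eqref{unfold}, it is enough to bound the expectation in \eqref{unfold} by $C(1+|\xi|)^A\vartheta^n$ for every good skeleton. For $1\le i<j\le k$ let
$$H_{i,j}=F_{j-1,a_{j-1}}\circ\dots\circ F_{i+1,a_{i+1}}\circ G_i,\quad\text{so that}\quad X_{j-1}=H_{i,j}(\ph_{a_i}(X_{i-1})).$$
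Put $c'=c_*+C_0$ and $L=\log(|\xi|/\xi_0)+c'+L_0$, where $L_0\ge0$ is a constant. We say that $(i,j)$ is \emph{matched} if
$$L-c'\le-\log|H_{i,j}'(0)|\le L+4Q+c' .$$
Fix $L_0$ so large that, for matched pairs, the triples in \eqref{spread} with $H=H_{i,j}$ satisfy $|\xi|d\le c_2$. They also satisfy $|\xi|d\ge c_1$ for a constant $c_1>0$. Let $\eta$ be given by Lemma~\ref{triple}. Call $i$ \emph{active} if it is matched with some $j$, and let $j(i)$ be the least such $j$. Both notions depend only on $a_{i+1},\dots,a_k$.

\smallskip
\emph{There are many active indices.} Fix $(a_1,\dots,a_k)$. Put $T_0=0$ and
$$T_j=-\log|(F_{j-1,a_{j-1}}\circ\dots\circ F_{1,a_1}\circ G_0)'(x)|,\qquad1\le j\le k+1 .$$
Then $T_{j+1}-T_j\le r_j+c_*$ for all $j$, $T_{j+1}-T_j\ge1$ for $j\ge1$, and $T_{k+1}\ge n$. By \eqref{dist},
\begin{equation}\label{TH}
\big|T_j-T_i+\log|H_{i,j}'(0)|\big|\le c' .
\end{equation}
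Call the interval $[T_j,T_{j+1})$ \emph{short} if $1\le j<k$ and $r_j\le Q$. A short interval has length at most $2Q$. Since the skeleton is good, the other intervals have total length at most $n/4+4Q$. Thus the set of $t$ for which both $t$ and $t+L$ lie in short intervals has measure at least $n/2-L-8Q$.

If these two intervals are $[T_i,T_{i+1})$ and $[T_{j-1},T_j)$, then $L<T_j-T_i\le L+4Q$. By \eqref{TH}, the pair $(i,j)$ is matched. So the number of active indices is at least
$$m_0=\frac{n/2-L-8Q}{2Q},$$
whatever the switches are. It also follows from \eqref{TH} that each $j$ is matched with at most $C_Q=4Q+4c'+1$ indices $i$.

\smallskip
\emph{Each active index has a chance to produce cancellation.} Let $i$ be active and $j=j(i)$. By \eqref{spread} and Lemma~\ref{triple}, there is $l$ such that $\Gamma_j\ge\eta$ on the whole of $H_{i,j}(\ph_{b^l}(Y))$. Otherwise we could pick a point with $\Gamma_j<\eta$ in each of the three sets. Let $b(i)=b^l$ for the least such $l$. The functions $\Gamma_j$ do not depend on the values of the switches, so $b(i)$ depends only on $a_{i+1},\dots,a_k$.

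Let $I_i$ be the indicator that $i$ is active, and $J_i$ the indicator that $i$ is active and $a_i=b(i)$. If $J_i=1$, then $\Gamma_j(X_{j-1})\ge\eta$ for $j=j(i)$. Hence
$$\frac12\sum_j\Gamma_j(X_{j-1})\ge\beta\sum_iJ_i,\qquad\text{where }\beta=\frac{\eta}{2C_Q}.$$
With $q=1-p_*(1-e^{-\beta})<1$ we have
$$\EE\big(e^{-\beta J_i}q^{-I_i}\,\big|\,a_{i+1},\dots,a_k\big)\le1 .$$
Integrating successively over $a_1,a_2,\dots,a_k$ gives $\EE\prod_ie^{-\beta J_i}q^{-I_i}\le1$. Since always $\sum_iI_i\ge m_0$, the expectation in \eqref{unfold} is at most $q^{m_0}$. As $L=\log|\xi|+O(1)$, this is the required bound.
\end{proof}

\section{Zeta functions and counting}\label{sec:count}

We can now count the periodic orbits of an admissible system.

\begin{thm}\label{ifs}
Let $\Phi$ be an admissible system of dimension $h$. There is $\ep>0$ such that
$$N_\Phi(T,I)=\frac{|I|}{2\pi}\Li(T^h)+O(T^{h-\ep})$$
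if $I$ is the whole circle. If $\Phi$ is not flat, this holds uniformly for all arcs $I$.
\end{thm}

The proof follows the scheme of \cite{PS98,OW17}. For $\Re s>h$ put
$$Z_n^\Phi(s,\ell)=\sum_{|w|=n}\chi_{s,\ell}(\mu_w),\qquad\cD(s,\ell)=-\sum_{n\ge1}\frac1n\,\partial_sZ_n^\Phi(s,\ell).$$
Thus $-\cD$ is the logarithmic derivative of the twisted zeta function. Each $Z_n^\Phi$ is holomorphic for $\Re s>t_1$, and $|Z_n^\Phi(s,\ell)|\preceq e^{nP(\Re s)}$.

\begin{prop}\label{zeta}
There are $\ep\in(0,h)$ and $A>0$ such that $\cD(s,\ell)-1_{\{\ell=0\}}/(s-h)$ extends holomorphically to a neighborhood of $\{\Re s\ge h-\ep\}$, and is $O\big((1+|\Im s|+|\ell|)^A\big)$ on this half-plane.
\end{prop}

\begin{proof}
We use a crude form of Ruelle's comparison between periodic orbits and transfer operators \cite{Rue90}. Let $m=\lfloor n/2\rfloor$. For $|u|=m$ put $x_u=\ph_u(0)$ and $g_u=\chi_{s,\ell}\circ\ph_u'$. If the word $w$ ends with $u$, then $|z_w-x_u|\le2^{-m}$. Replacing $z_w$ by $x_u$ and using \eqref{dist}, we get
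\begin{equation}\label{ruelle}
Z_n^\Phi(s,\ell)=\sum_{|u|=m}\cL_{s,\ell}^{n-m}g_u(x_u)+O\big((|s|+|\ell|)2^{-m}e^{nP(\Re s)}\big).
\end{equation}
Moreover $\sum_u\|g_u\|_{\Lip}\preceq(1+|s|+|\ell|)e^{mP(\Re s)}$. In what follows $\vartheta<1$ may change from line to line.

Let first $\ell=0$ and $|s-h|\le2\xi_0$, with $\xi_0<1$ small. By Lemma~\ref{rpf} and analytic perturbation theory,
$$\cL_{s,0}^kg=\lambda_s^k\,\nu_s(g)\,\varrho_s+O(\vartheta^k\|g\|_{\Lip}).$$
Here the eigenvalue $\lambda_s$, the eigenfunction $\varrho_s$ and the bounded functional $\nu_s$ are holomorphic in $s$, and $\nu_s(\varrho_s)=1$. We have $\sum_u\nu_s(g_u\cdot\varrho_s\circ\ph_u)=\nu_s(\cL_{s,0}^m\varrho_s)=\lambda_s^m$, while $\|\varrho_s\circ\ph_u-\varrho_s(x_u)\|_{\Lip}\preceq2^{-m}$. If $\xi_0$ is small enough, then $|\lambda_s|$ and $e^{P(\Re s)}$ are close to $1$, and \eqref{ruelle} gives
$$Z_n^\Phi(s,0)=\lambda_s^n+O(\vartheta^n).$$
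For $\Re s>h$ we have $|\lambda_s|\le e^{P(\Re s)}\le2^{h-\Re s}$. Since $\lambda_h=1$, this shows that $\lambda_h'\ne0$, and we may assume that $\lambda_s\ne1$ for $s\ne h$. So $\cD(s,0)+\lambda_s'/(1-\lambda_s)$ extends holomorphically to $|s-h|<2\xi_0$. This gives the assertion in that disk.

Now let $\xi=\ell+ib$ with $|\xi|\ge\xi_0$, and consider the disk of radius $\min\{\xi_0/2,h-t_1\}$ about $h+ib$. On its vertical diameter, \eqref{ruelle} and Theorem~\ref{dolg}, applied with $\xi_0/2$, give
\begin{equation}\label{Zbound}
|Z_n^\Phi(s,\ell)|\preceq(1+|\xi|)^A\vartheta^n .
\end{equation}
On the whole disk $|Z_n^\Phi(s,\ell)|\preceq e^{nP(t_1)}$. Apply the two constants theorem in each half-disk. The harmonic measure of the diameter is close to $1$ near the center. Hence \eqref{Zbound} persists, with a larger $\vartheta<1$, for $|s-(h+ib)|\le3\ep$, where $\ep\in(0,\xi_0/3)$ is small and independent of $\xi$. Cauchy's estimate then bounds $\partial_sZ_n^\Phi$ for $|s-(h+ib)|\le2\ep$.

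These disks, together with the disk about $h$ when $\ell=0$, cover the strip $|\Re s-h|\le\ep$. For $\Re s\ge h+\ep$ the series defining $\cD$ is bounded, since $P(h+\ep/2)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ifs}]
Put $L_w=-\log|\mu_w|\ge\log2$ and $\theta_w=\arg\mu_w$. Replacing $I$ by $-I$, we may count the classes with $\theta_w\in I$. Let $\mathfrak m$ be the measure on $\R\times\R/2\pi\Z$ that has mass $L_w$ at $(kL_w,k\theta_w)$, for every cyclic class of primitive words and every $k\ge1$. Then
$$\cD(s,\ell)=\int e^{-su+i\ell\theta}\,d\mathfrak m(u,\theta),\qquad\Re s>h .$$
Let $F$ be smooth with support in $[-2,X+1]$, and let $\hat F(s)=\int F(u)e^{su}du$. By Fourier inversion,
$$\int F(u)e^{i\ell\theta}d\mathfrak m=\frac1{2\pi i}\int_{\Re s=h+1}\hat F(s)\cD(s,\ell)\,ds .$$
We move the line to $\Re s=h-\ep$. For an integer $k>A+1$ we have there $|\hat F(s)|\preceq\|F\|_{C^k}e^{(h-\ep)X}(1+|\Im s|)^{-k}$. Let $G$ be a smooth function on the circle, with $G=1$ if $\Phi$ is flat. Summing over its Fourier coefficients, we obtain
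$$\int F(u)G(\theta)\,d\mathfrak m=\hat F(h)\int G\,\frac{d\theta}{2\pi}+O\big(\|F\|_{C^k}\|G\|_{C^k}e^{(h-\ep)X}\big).$$
Approximate the indicator functions of $[-1,X]$ and of $I$ from above and from below, with transitions of width $e^{-\ep'X}$, where $\ep'=\ep/(2k+1)$. This gives, uniformly in $I$,
$$\mathfrak m([0,X]\times I)=\frac{|I|}{2\pi}\frac{e^{hX}}h+O\big(e^{(h-\ep')X}\big).$$
In particular there are $O(e^{hX/2})$ primitive classes with $L_w\le X/2$. So the proper powers contribute $O(Xe^{hX/2})$ and can be removed. Dividing by $L_w$ through a partial summation, and putting $X=\log T$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorems~\ref{reduction} and~\ref{ifs} show that (1) implies (2), and they also give \eqref{hol}.

Conversely, assume (2). Take $U$ as in Subsection~\ref{sec:nice}, and two disjoint disks $V',V''\subset U$ that meet $\J$. Both $\pi_\C(T)-\pi_{V'}(T)$ and $\pi_\C(T)-\pi_{V''}(T)$ are $O(T^{h-\ep})$ for some $\ep\in(0,h)$. Every cycle that contributes to some $Z_n^*$ avoids $V'$ or $V''$, and its period is $O(\log|\lambda|)$. Hence $\sum_nZ_n^*(t)<\infty$ for $h-\ep<t<h$. By \eqref{gen} and \eqref{koebe}, $\Sigma=\sum_e\sup_\Delta|\psi_e'|^t$ is finite. A fixed point of $f^n$ in $U$ is the fixed point of an element of $\fS$ of order $n$, and this is a product of at most $n$ generators. Therefore
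$$Z_n(t)\le Z_n^*(t)+n\sum_{k=1}^n\Sigma^k ,$$
and Condition~\ref{C1} holds.
\end{proof}

\section{Appendix: Nevanlinna theory and the classical families}

\subsection{Proof of Proposition~\ref{nev}}
The choice of metric and the bound \eqref{MU} below are due to Mayer and Urba\'nski, see \cite{MU08,MU10} and the appendix of \cite{MU18}. We recall their argument and then pass from preimages to periodic points.

After a translation, $0$ lies in the Fatou set. Let $n(r,w)$ and $N(r,w)$ be the usual counting functions and $T(r)$ the Ahlfors--Shimizu characteristic. The first main theorem \cite{Nev70} gives
$$N(r,w)\le T(r)+\log\frac1{[f(0),w]},$$
where $[\cdot,\cdot]$ is the chordal distance. The last term is bounded for $w\in\J$. So for every $\rho'>\rho$ we have $n(r,w)\le N(er,w)\preceq r^{\rho'}$, uniformly in $r\ge1$ and $w\in\J$. It follows that $\sum_{f(z)=w}(1+|z|)^{-u}$ is bounded on $\J$ for every $u>\rho$.

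Let $\rho/\alpha<t<h$, and choose $\tau\in(0,\alpha_2)$ with $(\alpha_1+\tau)t>\rho$. Write $|g'|_\tau$ for the derivative in the metric $|dz|/(1+|z|)^\tau$. By Condition~\ref{C2},
$$|f'(z)|_\tau\succeq(1+|z|)^{\alpha_1+\tau}(1+|f(z)|)^{\alpha_2-\tau}.$$
This yields the case $n=1$, and then by induction all cases, of
\begin{equation}\label{MU}
\sum_{f^n(z)=w}|(f^n)'(z)|_\tau^{-t}\le C^n(1+|w|)^{-(\alpha_2-\tau)t},\qquad w\in\J .
\end{equation}

Cover $\J$ by disks $D_x=\D(x,\epsilon(1+|x|))$ with $x\in\J$, in such a way that every annulus $2^k\le1+|x|<2^{k+1}$ contains boundedly many centers. Choose $\epsilon<\epsilon_0$ so small that all branches have distortion less than $\gamma$ on these disks. Let $z\in D_x\cap\J$ be fixed by $f^n$, and let $\psi$ be the branch of order $n$ that fixes $z$. Then $|\psi'|<1$ on $D_x$, so $z$ is the only fixed point of $\psi$ in $D_x$. Hence $z$ is determined by the point $\psi(x)\in f^{-n}(x)$. By \eqref{koebe}, $1+|\psi(x)|\asymp1+|x|$, and thus $|(f^n)'(z)|\asymp|(f^n)'(\psi(x))|_\tau$. Now \eqref{MU} gives
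$$Z_n(t)\preceq C^n\sum_x(1+|x|)^{-(\alpha_2-\tau)t}\preceq C^n .$$
This is Condition~\ref{C1}. \qed

\subsection{Proof of Corollary~\ref{classical}}
In case (1) we have $\rho/\alpha\le1<h$ by \cite{BKZ09}, so Proposition~\ref{nev} applies. To check the examples, recall that on $\J$ the values of $f$ stay away from the finite singular values, and that $f'$ has no zeros there. For $f=ae^z+be^{-z}+c$ we have $(f')^2=(f-c)^2-4ab$, so $|f'|\asymp1+|f|$ on $\J$. For $f=Pe^Q$, which includes $\lambda e^z$, we have $f'=(Q'+P'/P)f$ and $0$ is an asymptotic value. So $|f'(z)|\asymp(1+|z|)^{\deg Q-1}(1+|f(z)|)$ on $\J$. In both cases $\alpha=\rho$.

In the remaining cases $f$ is periodic, and its order $\rho$ is the rank of its group of periods. Let $q$ be the largest multiplicity of a pole. Condition~\ref{C2} holds with $\alpha_1=0$ and $\alpha_2=1+1/q$. For $\lambda\tan z$ this follows from $f'=(f^2+\lambda^2)/\lambda$, the asymptotic values being $\pm i\lambda$. For elliptic functions it follows from the expansions at the poles, since $\J$ is compact modulo the periods.

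The inequality $h>\rho/\alpha$ is obtained as in \cite{Bar95,KU03}. Let $b\in\J$ be a pole of multiplicity $q$, let $W$ be a small disk about $b$, and let $\psi$ be a branch of order one on a neighborhood of $\overline W$. For every large period $\omega$, compose $\psi+\omega$ with an inverse branch of $f$ that takes values near $b$. The resulting branches of order two map $\overline W$ onto disjoint compact subsets of $W$, and their derivatives are comparable to $|\omega|^{-\alpha}$. As $\sum_{\omega\neq0}|\omega|^{-\rho}=\infty$, some finite subfamily has a limit set of dimension greater than $\rho/\alpha$. So Proposition~\ref{nev} applies. For elliptic functions $h>2q/(q+1)\ge1$, which gives \eqref{hol}. \qed

\end{document}
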